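\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\sphere}{{\mathbb S^{d-1}}}
\renewcommand{\P}{\mathsf P}
\renewcommand{\L}{\mathsf L}
\newcommand{\D}{\mathsf D}
\newcommand{\E}{\mathsf E}
\newcommand{\I}{\mathsf I}
\newcommand{\G}{\mathsf G}
\newcommand{\A}{\mathsf A}
\newcommand{\K}{\mathsf K}
\newcommand{\h}{\mathsf h}
\newcommand{\q}{\mathsf q}
\newcommand{\B}{\mathcal B}
\newcommand{\aFS}{\alpha_{\rm FS}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title[Nonlinear flows, great circles \& remainder terms]{Caffarelli-Kohn-Nirenberg inequalities, nonlinear flows, great circles and remainder terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

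\begin{abstract}
Dolbeault, Esteban and Loss estimated the deficit in Caffarelli-Kohn-Nirenberg inequalities from below by an integral along a weighted fast diffusion flow, for solutions assumed to be smooth at the origin. We give a short proof, which does not need this assumption. The angular estimate is Wirtinger's inequality averaged over great circles, and one family of cut-off functions replaces the approximation by problems on balls. The original statement has to be corrected, because its time weight is too large. We prove that it fails as printed and that the corrected weight is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the weighted fast diffusion equation
\begin{equation}\label{FD}
v_t=|x|^\gamma\,\nabla\cdot\big(|x|^{-\beta}\,\nabla v^m\big)\,,\quad t>0\,,\quad x\in\R^d\,,
\end{equation}
and its connection with the \emph{Caffarelli-Kohn-Nirenberg inequalities}~\cite{CKN}
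\begin{equation}\label{CKN}
\|w\|_{2p,\gamma}\le\mathsf C\,\|\nabla w\|_{2,\beta}^\vartheta\,\|w\|_{p+1,\gamma}^{1-\vartheta}\,.
\end{equation}
Here $\|w\|_{q,\gamma}^q=\int_{\R^d}|w|^q\,|x|^{-\gamma}\,dx$, $p=1/(2m-1)$, and scaling fixes $\vartheta$. We always assume that
\[
d\ge2\,,\quad\gamma<d\,,\quad\gamma-2<\beta<\tfrac{d-2}d\,\gamma\,,\quad m_1:=1-\tfrac1n\le m<1\,,
\]
where $\alpha:=1+(\beta-\gamma)/2$ and $n:=(d-\gamma)/\alpha$. In particular $n>d\ge2$. We also set
\[
k:=\frac m{1-m}\ge n-1\,,\quad\mu:=2-n\,(1-m)\in[1,2)\,,\quad\sigma:=\frac\mu{2-\mu}\,.
\]
With the \emph{pressure} $\P:=k\,v^{m-1}$ and $d\nu:=|x|^{-\gamma}\,dx$, let
\[
\E[v]:=\int_{\R^d}v^m\,d\nu\,,\quad\I[v]:=\int_{\R^d}v\,|\nabla\P|^2\,|x|^{-\beta}\,dx\,,\quad\G[v]:=\E[v]^{\sigma-1}\,\I[v]\,.
\]
The \emph{Barenblatt profiles} are $\B_C(x):=(C+|x|^{2\alpha})^{-1/(1-m)}$. We write $\B_\star:=\B_1$ and $M_\star:=\int\B_\star\,d\nu$, and denote by $\E_\star$, $\I_\star$, $\G_\star$ the values of the three functionals at $\B_\star$. For $v=w^{2p}$ of mass $M_\star$, the inequality $\G[v]\ge\G_\star$ is~\eqref{CKN} with the constant given by the radial function $\B_\star^{1/(2p)}$.

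\subsection{The symmetry issue and the parabolic approach}

Radial functions are optimal in~\eqref{CKN} if and only if
\[
\alpha\le\aFS:=\sqrt{(d-1)/(n-1)}\,.
\]
Necessity comes from a linear instability~\cite{CW,FS,BDMN1}. Sufficiency was proved in~\cite{DELinv} for $m=m_1$ and in~\cite{DELM} for $m>m_1$, by elliptic arguments modelled on~\eqref{FD}. See~\cite{DGZ} for a geometric presentation and~\cite{FLZ} for an isoperimetric approach to the critical case. We use none of these results. Since $4\,\alpha^2\,(n-1)=(d-\gamma)^2-(d-2-\beta)^2$, the condition $\alpha<\aFS$ is equivalent, if $\gamma\le0$, to
\[
\beta<\beta_{\rm FS}(\gamma):=d-2-\sqrt{(d-\gamma)^2-4\,(d-1)}\,.
\]
If $\gamma>0$ it always holds, because $\alpha<d/n<\aFS$.

The flow itself yields more than symmetry. Let us call $v_0$ \emph{admissible} if
\[
\int_{\R^d}v_0\,d\nu=M_\star\quad\mbox{and}\quad\B_{C_1}\le v_0\le\B_{C_2}\quad\mbox{for some}\quad C_1,\,C_2>0\,.
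\]
With $\omega=x/|x|$ and $\nabla_\omega$ the gradient on $\sphere$, define
\[
\A[v]:=\int_{\R^d}v^m\,|\nabla_\omega v^{m-1}|^2\,|x|^{\gamma-2\beta-4}\,dx\,,\quad\h(t):=(1+2\,k\,\mu\,t)^{1/\mu}\,.
\]
The main result of J.~Dolbeault, M.J.~Esteban and M.~Loss in~\cite[Theorem~2]{DEL} is an inequality of the form
\begin{equation}\label{Rem}
\G[v(t)]\ge\G_\star+\mathcal C\int_t^\infty\h(s)^a\,\A[v(s)]\,ds
\end{equation}
for $\alpha<\aFS$, admissible data and all $t\ge0$. It is stated with $a=3\mu-2$ and a constant $\mathcal C>0$ independent of $v_0$, under the hypothesis that $v$ is \emph{smooth at $x=0$}, meaning that the origin creates no boundary term. The proof uses no-flux problems on large balls in self-similar variables, the sign of a boundary term on convex domains, and a tensor computation on the sphere taken from~\cite{DELM}, in which $d=2$ is a separate case. The difficulty at the origin is discussed in~\cite{DZ}. For the critical case, E.~Bou Dagher and J.~Dolbeault~\cite{BD} recently gave a parabolic argument on the sphere, which is rigorous for integer $n$ and formal otherwise.

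\subsection{Main results}

By a \emph{solution} of~\eqref{FD} we mean a positive function $v$ which is bounded on bounded sets, continuous in $t\ge0$ with values in $\mathrm L^1_{\rm loc}(\R^d,d\nu)$, and solves the equation smoothly for $t>0$, $x\neq0$. Every admissible datum has such a solution, by~\cite[Section~2.2]{BDMN2} and interior regularity. We set $\I[v_0]=+\infty$ if $v_0\notin\mathrm H^1_{\rm loc}(\R^d\setminus\{0\})$.

\begin{theorem}\label{Thm:Main}
Let $\alpha\le\aFS$ and $\mathcal C_0:=2\,(n-1)^2\,(n-2)\,(\aFS^2-\alpha^2)$. Any solution of~\eqref{FD} with admissible datum $v_0$ satisfies, for all $t\ge0$,
\begin{gather}
\G[v(t)]\ge\G_\star+\mathcal C_0\int_t^\infty\E[v(s)]^{\sigma-1}\,\A[v(s)]\,ds\,,\label{Main}\\
\E[v(t)]^\sigma\ge\E[v_0]^\sigma+\alpha^2\,\E_\star^\sigma\,\big(\h(t)^\mu-1\big)\,.\label{Growth}
\end{gather}
Consequently~\eqref{Rem} holds with $a=2\mu-2$ and $\mathcal C=\mathcal C_0\,c^{1-1/\sigma}$, where
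\[
c=\min\big\{\E[v_0]^\sigma,\alpha^2\,\E_\star^\sigma\big\}\quad\mbox{for any }t\ge0\,,\quad\mbox{or}\quad c=\tfrac12\,\alpha^2\,\E_\star^\sigma\quad\mbox{for any }t\ge1\,.
\]
\end{theorem}

The constant $\mathcal C_0$ depends only on $\beta$, $\gamma$ and $d$, and it is positive if $\alpha<\aFS$. If $m=m_1$, then $\sigma=1$ and $\mathcal C=\mathcal C_0$. A sharper version, which contains the further remainder terms considered in~\cite[Theorem~9]{DEL}, is Theorem~\ref{Thm:Identity} below.

Theorem~\ref{Thm:Main} departs from the statement of~\cite{DEL} in two ways. The exponent is $2\mu-2$ instead of $3\mu-2$. Moreover, the weight $\E[v(s)]^{\sigma-1}$ can be replaced by a power of $\h(s)$ only at the price of the factor $c^{1-1/\sigma}$, which involves $m$ and, near $t=0$, a lower bound on $\E[v_0]$. Neither the exponent nor the dependence on $v_0$ can be improved.

\begin{proposition}\label{Prop:Opt}
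Let $\alpha\le\aFS$ and let $\mathcal C>0$ be arbitrary.
\begin{enumerate}
\item[(i)] If $a>2\mu-2$, then~\eqref{Rem} fails for some admissible datum and some $t\ge1$.
\item[(ii)] If $m>m_1$ and $a\ge0$, then~\eqref{Rem} fails at $t=0$ for some admissible datum.
\end{enumerate}
\end{proposition}

We shall see that the origin never creates a boundary term, so the smoothness hypothesis does not exclude these examples. Hence \emph{\cite[Theorem~2]{DEL} is false as printed}, and Theorem~\ref{Thm:Main} is its corrected form. The gap between the two exponents is the Jacobian $d\tau/ds\simeq\h(s)^{-\mu}$ of the self-similar time $\tau$, which seems to have been dropped when returning to the original variables.

\subsection{Outline of the paper}

We differentiate $\G$ in the original variables. This is the method of R\'enyi entropy powers of~\cite{ST,DT}, a nonlinear form of the \emph{carr\'e du champ} method~\cite{BE} which was adapted to weights in~\cite{DELM}. The simplifications are the following.
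\begin{enumerate}
\item The estimate on $\sphere$ is reduced to the circle, for all $d\ge2$ at once (Section~\ref{Sec:Sphere}).
\item No approximating problem is needed. We integrate one pointwise identity against a cut-off function, and scaling disposes of the error at infinity (Sections~\ref{Sec:Bounds}--\ref{Sec:Large}).
\end{enumerate}
These sections prove the theorem under the smoothness hypothesis of~\cite{DEL}, and Section~\ref{Sec:Origin} removes that hypothesis. Proposition~\ref{Prop:Opt} is proved in Section~\ref{Sec:Lin}, which is not used elsewhere.

\section{Great circles and the carr\'e du champ}\label{Sec:Sphere}

\subsection{An inequality on the sphere}

Let $\mathrm H$ denote the Hessian on $\sphere$ and $\|\cdot\|$ the Hilbert-Schmidt norm.

\begin{lemma}\label{Lem:Sphere}
If $d\ge2$, $k>0$ and $\P$ is smooth and positive on $\sphere$, then
\[
\int_\sphere\P^{-k}\,\|\mathrm H\P\|^2\,d\omega\ge\int_\sphere\P^{-k}\Big(|\nabla_\omega\P|^2+\frac{k\,(k+4)}{4\,(d+1)}\,\frac{|\nabla_\omega\P|^4}{\P^2}\Big)\,d\omega\,.
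\]
\end{lemma}

\begin{proof}
Let $f>0$ be smooth and $2\pi$-periodic. The function $g=f^{-k/2}\,\dot f$ is the derivative of a periodic function, so that $\int\dot g^2\ge\int g^2$ by Wirtinger's inequality. Expanding $\dot g^2$ and using $3\int f^{-k-1}\dot f^2\ddot f=(k+1)\int f^{-k-2}\dot f^4$, we get
\begin{equation}\label{Circle}
\int_0^{2\pi}f^{-k}\,\ddot f^2\,d\theta\ge\int_0^{2\pi}f^{-k}\Big(\dot f^2+\frac{k\,(k+4)}{12}\,\frac{\dot f^4}{f^2}\Big)\,d\theta\,.
\end{equation}
Apply this to $f(\theta)=\P(\omega\cos\theta+e\sin\theta)$ and average over all orthonormal pairs $(\omega,e)$. The uniform measure on such pairs is invariant under the rotation of the pair in its own plane. Every $\theta$ therefore contributes as much as $\theta=0$, where $\dot f=e\cdot\nabla_\omega\P$ and $\ddot f=\mathrm H\P(e,e)$. For fixed $\omega$ and $N=d-1$, the averages in $e$ of $\dot f^2$, $\dot f^4$ and $\ddot f^2$ are respectively
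\[
\frac{|\nabla_\omega\P|^2}N\,,\quad\frac{3\,|\nabla_\omega\P|^4}{N\,(N+2)}\quad\mbox{and}\quad\frac{2\,\|\mathrm H\P\|^2+(\Delta_\omega\P)^2}{N\,(N+2)}\le\frac{\|\mathrm H\P\|^2}N\,.\qedhere
\]
\end{proof}

Wirtinger's inequality is the tool used for $d=2$ in~\cite{DELinv,DELM}. In higher dimensions, estimates of this type are obtained in~\cite{DELinv,DELM,DGZ,BD} by combining several integral identities on the sphere and completing a square of tensors. The formulation of Lemma~\ref{Lem:Sphere} is essentially that of~\cite[(42)]{DGZ}. We have not found the reduction to great circles in the literature.

\subsection{Positivity of the carr\'e du champ on average}

As in~\cite{DELinv}, we change the radial variable. Let $\varrho=|x|^\alpha$, $r=\varrho/\alpha$ and ${}'=\partial_r$. Then $d\nu=\varrho^{n-1}\,dr\,d\omega$, and~\eqref{FD} reads $v_t=\L v^m$ with
\[
\L f=\dv\D f=f''+\frac{n-1}r\,f'+\frac{\Delta_\omega f}{\varrho^2}\,,\quad\D f=\Big(f',\frac{\nabla_\omega f}\varrho\Big)\,.
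\]
Here $-\dv$ is the adjoint of $\D$ for $d\nu$. From now on, space integrals are taken with respect to $d\nu$ unless otherwise indicated. Thus
\[
\I[v]=\int v\,|\D\P|^2\,,\quad k^2\,\A[v]=\int v^m\,|\nabla_\omega\P|^2\,\varrho^{-4}\,.
\]
Let us define
\[
\K:=\tfrac12\,\L|\D\P|^2-\D\P\cdot\D\L\P-\tfrac1n\,(\L\P)^2\quad\mbox{and}\quad T:=\frac{\P'}r+\frac{\Delta_\omega\P}{(n-1)\,\varrho^2}\,.
\]

\begin{lemma}\label{Lem:K}
Let $b^2:=(1-\aFS^2)\,\frac{k\,(k+4)}{4\,(d+1)}$. If $\P$ is smooth and positive for $r>0$, then on each centered sphere
\begin{multline*}
\int_\sphere\P^{-k}\,\K\,d\omega\ge\int_\sphere\P^{-k}\Big[\big(1-\tfrac1n\big)(\P''-T)^2+\frac2{\varrho^2}\,\Big|\nabla_\omega\P'-\frac{\nabla_\omega\P}r\Big|^2\\
+(n-2)\,(\aFS^2-\alpha^2)\,\frac{|\nabla_\omega\P|^2}{\varrho^4}+b^2\,\frac{|\nabla_\omega\P|^4}{\varrho^4\,\P^2}\Big]\,d\omega\,.
\end{multline*}
\end{lemma}

\begin{proof}
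Split both $\L$ and $\D$ into radial and angular parts. The expression $\frac12\,\L|\D\P|^2-\D\P\cdot\D\L\P$ is then the sum of the four terms
\begin{gather*}
\P''^2+\tfrac{n-1}{r^2}\,\P'^2\,,\qquad\varrho^{-2}\big(|\nabla_\omega\P'|^2-\tfrac4r\,\nabla_\omega\P\cdot\nabla_\omega\P'+\tfrac{4-n}{r^2}\,|\nabla_\omega\P|^2\big)\,,\\
\varrho^{-2}\big(|\nabla_\omega\P'|^2+\tfrac2r\,\P'\,\Delta_\omega\P\big)\,,\qquad\varrho^{-4}\big(\|\mathrm H\P\|^2+(d-2)\,|\nabla_\omega\P|^2\big)\,,
\end{gather*}
the last one being given by Bochner's formula on $\sphere$. Since $\L\P=\P''+(n-1)\,T$, we have $\P''^2+(n-1)\,T^2-\frac1n\,(\L\P)^2=(1-\frac1n)\,(\P''-T)^2$. Hence $\K$ is equal to the first two terms of the bracket in the statement, plus $\varrho^{-4}$ times
\[
\|\mathrm H\P\|^2-\frac{(\Delta_\omega\P)^2}{n-1}+\big(d-2-(n-2)\,\alpha^2\big)\,|\nabla_\omega\P|^2\,.
\]
This is the decomposition of~\cite[Lemma~5.1]{DELinv}. Now $(\Delta_\omega\P)^2/(n-1)\le\aFS^2\,\|\mathrm H\P\|^2$ and $\aFS<1$. We conclude with Lemma~\ref{Lem:Sphere} and $(1-\aFS^2)+(d-2)=(n-2)\,\aFS^2$.
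\end{proof}

Since $v^m$ is a multiple of $\P^{-k}$, the integral $\int v^m\,\K$, computed over spheres first, is well defined in $[0,+\infty]$ if $\alpha\le\aFS$. As $k\ge n-1$, it satisfies
\begin{equation}\label{KA}
2\int v^m\,\K\ge\mathcal C_0\,\A[v]\,.
\end{equation}

\section{The weighted diffusion equation and boundary terms}\label{Sec:Flow}

In this section $\alpha\le\aFS$ and $v$ is a solution with admissible datum. We write $\E(t)$ for $\E[v(t)]$, and similarly for the other functionals. The pressure satisfies $v\,\D\P=-\,\D v^m$, $v\,\P=k\,v^m$ and
\begin{equation}\label{Pressure}
\P_t=(1-m)\,\P\,\L\P-|\D\P|^2\,.
\end{equation}

\subsection{Comparison and a priori bounds}\label{Sec:Bounds}

Fix a smooth nonincreasing function $\zeta$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let
\[
\chi(r):=\zeta(\eps\,r)\,\big(1-\zeta(r/\eps)\big)\,.
\]
Then $\chi\uparrow1$ as $\eps\downarrow0$, $|\chi'|\le C/r$ and $|\L\chi|\le C/r^2$. Since $2k-n\ge n-2>0$,
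\begin{equation}\label{Cut}
\int\big(|\chi'|^2+|\L\chi|\big)\,(1+r^2)^{1-k}=O(\eps^{n-2})\to0\,.
\end{equation}

Comparison follows from the classical argument of~\cite{HP}. If $v$ and $\tilde v$ are two solutions and $y=(v-\tilde v)_+$, Kato's inequality gives $y_t\le\L(v^m-\tilde v^m)_+$ for $r>0$, and across the origin by~\eqref{Cut}. The function $\phi=\zeta(r/\ell)^{2/(1-m)}$ satisfies $|\L\phi|\le C\,\ell^{-2}\phi^m$, and $(v^m-\tilde v^m)_+\le y^m$. By H\"older's inequality, $Y=\int\phi\,y$ obeys $dY/dt\le C\,\ell^{-\mu}\,Y^m$. Integrating and letting $\ell\to\infty$, we obtain
\begin{equation}\label{Contraction}
\int\big(v(t)-\tilde v(t)\big)_+\le\int\big(v(0)-\tilde v(0)\big)_+\,.
\end{equation}

The dilation $\mathsf S_\lambda f(r,\omega):=\lambda^n f(\lambda\,r,\omega)$ preserves the mass and $\G$. It multiplies $\E$, $\I$ and $\A$ respectively by $\lambda^{\mu-2}$, $\lambda^{2\mu-2}$ and $\lambda^{3\mu-2}$, and $\mathsf S_\lambda v(\lambda^\mu t)$ is again a solution. With
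\[
R(t):=\h(\alpha^2\,t)=e^{2\alpha^2\tau}\,,\quad u(\tau):=\mathsf S_{R(t)}\,v(t)\,,\quad\q:=u^{m-1}-\B_\star^{m-1}\,,
\]
we have $d\tau=k\,R^{-\mu}\,dt$, and~\eqref{FD} becomes
\begin{equation}\label{FP}
u_\tau+\dv(u\,\D\q)=0\,.
\end{equation}
Each $\B_C$ is a stationary solution of~\eqref{FP}, so~\eqref{Contraction} gives
\begin{equation}\label{Sandwich}
\B_{C_1}\le u(\tau)\le\B_{C_2}\quad\forall\,\tau\ge0\,.
\end{equation}
On bounded time intervals, $\P$ is thus comparable to $1+r^2$, and $v^m$ to the integrable function $(1+r^2)^{-k}$.

Let $J\subset(0,\infty)$ be a compact interval and $t\in J$. The functions $\P(t+\lambda^2s,\lambda\,r,\omega)$ for $\lambda\le1$, and $\lambda^{-2}\,\P(t+s,\lambda\,r,\omega)$ for $\lambda\ge1$, solve~\eqref{Pressure} on a fixed cylinder $\{|s|<s_0,\ \frac12<r<2\}$, and lie there between two fixed positive constants. The equation is then uniformly parabolic, and the De Giorgi-Nash and Schauder interior estimates~\cite{LSU} bound all their derivatives at $s=0$, $r=1$. (Compare with~\cite{CC} in the elliptic case.) Hence, for $t\in J$,
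\begin{equation}\label{Scaling}
|\D\P|\le C\,(r+1/r)\quad\mbox{for all }r>0\,,\qquad|\L\P|\le C\quad\mbox{for }r\ge1\,.
\end{equation}

\subsection{The entropy and the Fisher information along the flow}\label{Sec:Fisher}

From $\D(v^m\,\P)=(1-k)\,v^m\,\D\P$ and $\partial_tv^m=-\,v\,\P_t$ we deduce that
\[
v^m\,\L\P=v\,|\D\P|^2-\tfrac1{k-1}\,\L(v^m\,\P)\,,\quad\partial_tv^m=(1-m)\,v\,|\D\P|^2+\tfrac m{k-1}\,\L(v^m\,\P)\,.
\]
We integrate these identities and~\eqref{FD} against $\chi$ and use~\eqref{Cut}. It follows that the mass is conserved and that
\begin{equation}\label{Entropy}
\E(t)=\E(0)+(1-m)\int_0^t\I\,ds\,,\qquad\int v^m\,\L\P=\I\,,
\end{equation}
where the second identity holds whenever $v^m\,\L\P$ is integrable. In particular $\I\in\mathrm L^1_{\rm loc}([0,\infty))$, and $\I_\star=2\,n\,k\,\alpha^2\,\E_\star$.

The next lemma takes the place of the smoothness hypothesis. It is proved in Section~\ref{Sec:Origin}.

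\begin{lemma}\label{Lem:Origin}
For any compact interval $J\subset(0,\infty)$, the functions $|\D\P|/r$ and $\L\P$ are square integrable on $J\times\{r<1\}$.
\end{lemma}

\begin{lemma}\label{Lem:Fisher}
If $0<t_1<t_2$, then
\begin{equation}\label{Fisher}
\I(t_1)=\I(t_2)+2\int_{t_1}^{t_2}\!\!\int v^m\,\big(\K+(m-m_1)\,(\L\P)^2\big)\,dt<\infty\,.
\end{equation}
Moreover, $\lim_{t\to0_+}\I(t)\le\I[v_0]$.
\end{lemma}

\begin{proof}
With $\Gamma=|\D\P|^2$, equation~\eqref{Pressure} gives, pointwise,
\begin{align*}
\partial_t(v\,\Gamma)&=\Gamma\,\L v^m+2\,\D v^m\cdot\D\Gamma+2\,m\,v^m\,\D\P\cdot\D\L\P-2\,(1-m)\,\L\P\,\D v^m\cdot\D\P\\
&=\L(v^m\,\Gamma)-2\,(1-m)\dv(v^m\,\L\P\,\D\P)-2\,v^m\,\big(\K+(m-m_1)\,(\L\P)^2\big)\,.
\end{align*}
Integrate against $\chi$ over $J=[t_1,t_2]$. The two divergences contribute
\[
\int_J\int v^m\,\big(\Gamma\,\L\chi+2\,(1-m)\,\chi'\,\P'\,\L\P\big)\,dt\,.
\]
By~\eqref{Scaling}, this is at most, in absolute value,
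\[
C\int_J\int_{r>1/\eps}v^m\,dt+C\int_J\int_{r<2\eps}\Big(\frac\Gamma{r^2}+(\L\P)^2\Big)\,dt\,,
\]
which tends to $0$ by Lemma~\ref{Lem:Origin}. The other terms converge monotonically, by Lemma~\ref{Lem:K} and because $\chi$ is radial. This proves the equality in~\eqref{Fisher} in $[0,+\infty]$. All terms are finite since $\I$ is finite almost everywhere.

Now assume that $\I[v_0]<\infty$ and let $\P_0=k\,v_0^{m-1}$. We use~\eqref{Entropy} and the concavity of $v\mapsto v^m$, then test~\eqref{FD} with $\chi\,\P_0$ and remove the cut-off by~\eqref{Cut}:
\[
\int_0^t\I\,ds\le\int\P_0\,\big(v(t)-v_0\big)=\int_0^t\!\!\int v\,\D\P\cdot\D\P_0\,ds\,.
\]
By the Cauchy-Schwarz inequality, $t\,\I(t)\le\int_0^t\I\,ds\le\int_0^t\!\int v\,|\D\P_0|^2\,ds$. Since $v\le C\,v_0$ for small times, $\int v(s)\,|\D\P_0|^2\to\I[v_0]$ as $s\to0$ by dominated convergence.
\end{proof}

\subsection{Large time asymptotics and proof of the main result}\label{Sec:Large}

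\begin{theorem}\label{Thm:Identity}
Under the assumptions of Theorem~\ref{Thm:Main}, for any $t>0$,
\[
\G[v(t)]=\G_\star+2\int_t^\infty\E^{\sigma-1}\int v^m\,\Big(\K+(m-m_1)\,\big(\L\P-\I/\E\big)^2\Big)\,ds\,,
\]
where $\int v^m\,\K$ is bounded from below by Lemma~\ref{Lem:K}. At $t=0$, the left-hand side is at least equal to the right-hand side.
\end{theorem}

\begin{proof}
By~\eqref{Entropy} and~\eqref{Fisher}, $\G$ is locally absolutely continuous on $(0,\infty)$. Since $(\sigma-1)\,(1-m)=2\,(m-m_1)$, we have for almost every $t$
\begin{align*}
\frac{d\G}{dt}&=\E^{\sigma-1}\Big(\frac{d\I}{dt}+2\,(m-m_1)\,\frac{\I^2}\E\Big)\\
&=-\,2\,\E^{\sigma-1}\int v^m\,\Big(\K+(m-m_1)\,\big(\L\P-\I/\E\big)^2\Big)\le0\,.
\end{align*}
It remains to identify the limit of $\G$ as $t\to\infty$. Consider the usual relative entropy and relative Fisher information~\cite{dPD},
\[
\mathcal F[u]:=\int\Big(\B_\star^{m-1}\,(u-\B_\star)-\frac{u^m-\B_\star^m}m\Big)\ge0\,,\quad\mathcal I[u]:=\int u\,|\D\q|^2\,.
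\]
By~\eqref{Sandwich}, $\q$ is bounded, and $\mathcal I[u]\le2\,k^{-2}\,\I[u]+C$ is locally integrable in time. Testing~\eqref{FP} with $\chi\,\q$ and using~\eqref{Cut}, we get $d\mathcal F/d\tau=-\,\mathcal I$, whence
\begin{equation}\label{FI}
\int_\tau^\infty\mathcal I[u(s)]\,ds\le\mathcal F[u(\tau)]<\infty\,.
\end{equation}
Choose $\tau_j\to\infty$ such that $\mathcal I[u(\tau_j)]\to0$. By Poincar\'e's inequality on annuli, a subsequence of $\q(\tau_j)$ converges almost everywhere to a constant. By dominated convergence and conservation of mass, this constant is $0$. Therefore $\E[u(\tau_j)]\to\E_\star$, and
\[
\sqrt u\,\D u^{m-1}=\sqrt u\,\D\q+\sqrt u\,\D\B_\star^{m-1}\to\sqrt{\B_\star}\,\D\B_\star^{m-1}\quad\mbox{in}\quad\mathrm L^2(d\nu)\,,
\]
so that $\I[u(\tau_j)]\to\I_\star$. As $\G[v(t)]=\G[u(\tau)]$ is monotone, its limit is $\G_\star$. The case $t=0$ follows from the last assertion of Lemma~\ref{Lem:Fisher}.
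\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Inequality~\eqref{Main} follows from Theorem~\ref{Thm:Identity} and~\eqref{KA}. Next,
\[
\frac d{dt}\,\E^\sigma=\sigma\,(1-m)\,\G\ge\sigma\,(1-m)\,\G_\star=2\,k\,\mu\,\alpha^2\,\E_\star^\sigma\,,
\]
which gives~\eqref{Growth}. Since $\h(s)^\mu\ge2$ for $s\ge1$, we have $\E(s)^\sigma\ge c\,\h(s)^\mu$ for all $s\ge t$, with either value of $c$. Finally, $\mu\,(1-1/\sigma)=2\mu-2$.
\end{proof}

The computation in~\cite[Section~3]{DEL} is concerned with the deficit
\begin{equation}\label{H}
\mathsf H:=\I[u]-\I_\star+(\sigma-1)\,\frac{\I_\star}{\E_\star}\,\big(\E[u]-\E_\star\big)\,,
\end{equation}
which is not scale invariant. It is covered as well. Differentiating $\I[u]=R^{2\mu-2}\,\I$ and $\E[u]=R^{\mu-2}\,\E$ with~\eqref{Entropy} and~\eqref{Fisher}, we find for $t>0$
\[
\mathsf H(t)=2\int_t^\infty R^{2\mu-2}\int v^m\,\Big(\K+(m-m_1)\,\big(\L\P-2\,n\,k\,\alpha^2\,R^{-\mu}\big)^2\Big)\,ds\,.
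\]

\subsection{Regularity at the origin}\label{Sec:Origin}

\begin{proof}[Proof of Lemma~\ref{Lem:Origin}]
Let $w=v^m$ and denote by $\|\cdot\|_2$ the norm of $\mathrm L^2(d\nu)$. On bounded sets, $w$ lies between two positive constants, and $\D w$ is square integrable in space-time by~\eqref{Entropy}. By~\eqref{Cut}, integrations by parts against bounded test functions of finite energy produce no term at the origin.

1) \emph{The function $\L w=v_t$ is square integrable on bounded sets, away from $t=0$.} This is the standard energy estimate for time averages~\cite{V}. Let $W(t)=\delta^{-1}\int_t^{t+\delta}w\,ds$. Then $W_t$ and $\L W$ are the difference quotients in time of $v^m$ and $v$, so that $W_t^2\le C\,W_t\,\L W$ on bounded sets. If $\eta(t,r)$ is smooth with compact support in $(0,\infty)\times[0,\infty)$, then
\[
\iint\eta^2\,W_t^2\,dt\le C\iint\eta^2\,W_t\,\L W\,dt=C\iint\big(\eta\,\eta_t\,|\D W|^2-2\,\eta\,\eta'\,W_t\,W'\big)\,dt\,.
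\]
By Young's inequality, the left-hand side is bounded uniformly as $\delta\to0$. Hence $\eta\,w_t$ and $\eta\,v_t$ are square integrable.

2) \emph{For almost every $t$, the function $y=\zeta(r)\,w$ satisfies the Rellich type inequality $\|\D y/r\|_2\le C\,\|\L y\|_2$.} Write $y=\bar y+z$, where $\bar y$ is the spherical mean. As $\bar y$ has finite energy, $r^{n-1}\,\bar y'(r)=\int_0^r\L\bar y(s)\,s^{n-1}\,ds$, and Hardy's inequality gives $\|\bar y'/r\|_2\le\frac2n\,\|\L\bar y\|_2$.

Let $\psi=1/(r+\delta)$ and $X=\|\psi\,z/r\|_2$, which is finite because $n>2$. We use Poincar\'e's inequality on $\sphere$, the condition $(d-1)/\alpha^2\ge n-1$, and $|\psi'|=\psi^2\le\psi/r$, to get
\[
(n-1)\,X^2\le\|\D(\psi\,z)\|_2^2=\int\big(\psi'^2\,z^2-\psi^2\,z\,\L z\big)\le X^2+X\,\|\L z\|_2\,.
\]
Thus $X\le\|\L z\|_2/(n-2)$ and $\|\psi\,\D z\|_2\le\|\D(\psi\,z)\|_2+X\le C\,\|\L z\|_2$. The claim follows as $\delta\to0$.

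3) By 1) and 2), $|\D w|/r$ is square integrable on $J\times\{r<1\}$. On this set $|\D\P|\le C\,|\D w|$ and, by~\eqref{Scaling},
\[
|\L\P|\le C\,\big(|\L w|+|\D w|^2\big)\le C\,\big(|v_t|+|\D w|/r\big)\,.\qedhere
\]
\end{proof}

\section{Linearization and optimality}\label{Sec:Lin}

We prove both parts of Proposition~\ref{Prop:Opt} by contradiction.

\subsection{The exponent}

Assume that~\eqref{Rem} holds with some $a>2\mu-2$, for all admissible data and all $t\ge1$. We have $\A[v]=R^{2-3\mu}\,\A[u]$, $k\,dt=R^\mu\,d\tau$ and $\h\ge R$. With $\kappa=2\,\alpha^2\,(a+2-2\mu)>0$, it follows that for large $\tau$
\[
\G[u(\tau+1)]-\G_\star\ge\frac{\mathcal C}k\,e^{\kappa\tau}\int_{\tau+1}^{\tau+2}\A[u(s)]\,ds\,.
\]
On the other hand, expanding the square in $\mathcal I$ and using $k\int u\,r\,(u^{m-1})'=n\,\E[u]$ shows that the quantity~\eqref{H} is equal to $k^2\,(\mathcal I-4\,\alpha^2\,\mathcal F)$. Since $\log x\le x-1$, this gives $\I_\star\log(\G/\G_\star)\le\mathsf H\le k^2\,\mathcal I$. We integrate over $[\tau,\tau+1]$ and use~\eqref{FI} and the monotonicity of $\G$. We obtain a constant $K$, independent of the datum and of $\tau$, such that for large $\tau$
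\begin{equation}\label{TooFast}
e^{\kappa\tau}\int_{\tau+1}^{\tau+2}\A[u(s)]\,ds\le K\,\mathcal F[u(\tau)]\quad\mbox{provided that}\quad\mathcal F[u(0)]\le1\,.
\end{equation}

Take $f_0=\varphi(r)\,\omega_1$ with $0\not\equiv\varphi\in C_c^\infty(0,\infty)$, and
\begin{equation}\label{Datum}
v_0=\B_\star-\tfrac\eps{1-m}\,\B_\star^{2-m}\,f_0\,.
\end{equation}
This datum is admissible for small $\eps>0$. By comparison, $f_\eps:=\q/\eps$ is bounded uniformly in $\eps$, $\tau$ and $x$. With $\|f\|^2:=\int f^2\,\B_\star^{2-m}$, Taylor's formula gives
\[
u=\B_\star-\tfrac\eps{1-m}\,\B_\star^{2-m}\,\big(f_\eps+O(\eps)\big)\,,\quad\mathcal F[u]=\tfrac{\eps^2}{2\,(1-m)}\,\big(\|f_\eps\|^2+O(\eps)\big)\,.
\]
In particular $\iint\B_\star\,|\D f_\eps|^2\,d\tau$ is bounded, by~\eqref{FI}. By~\eqref{FP}, $f_\eps$ solves $u^{2-m}\,\partial_\tau f_\eps=(1-m)\dv(u\,\D f_\eps)$. Interior estimates provide a subsequence which converges in $C^1_{\rm loc}(\{\tau>0,\,r>0\})$ to a bounded weak solution $f$, of finite energy, of
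\[
\B_\star^{2-m}\,f_\tau=(1-m)\dv(\B_\star\,\D f)\,,\quad f(0)=f_0\,.
\]
By~\eqref{Cut}, bounded functions of finite energy belong to the form domain of the Friedrichs extension of this operator. Hence $f$ is the orbit of $f_0$ under a self-adjoint contraction semigroup for $\|\cdot\|$. In particular $f$ is odd in $\omega_1$. By the spectral theorem, $\|f(\tau)\|$ is positive, nonincreasing and log-convex.

Since $\B_\star^m\,\varrho^{-4}\ge\B_\star^{2-m}$, Fatou's lemma and Poincar\'e's inequality on $\sphere$ give $\liminf\eps^{-2}\,\A[u(s)]\ge(d-1)\,\|f(s)\|^2$. Also $\|f_\eps(\tau)\|\to\|f(\tau)\|$ by dominated convergence. Dividing~\eqref{TooFast} by $\eps^2$ and letting $\eps\to0$, we get
\[
\|f(\tau+2)\|^2\le K'\,e^{-\kappa\tau}\,\|f(\tau)\|^2\quad\mbox{for all large }\tau\,.
\]
This is impossible, because $\|f(\tau+2)\|/\|f(\tau)\|\ge\|f(2)\|/\|f_0\|>0$ by log-convexity. Part (i) is proved.\qed

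\subsection{The dependence on the initial datum}

Let $m>m_1$, that is, $\mu>1$. Assume that~\eqref{Rem} holds at $t=0$ with some $a\ge0$, for all admissible data. Let $w$ be the solution whose datum $w_0$ is given by~\eqref{Datum} for one small $\eps>0$. Then $\G[w_0]<\infty$, and $\int_0^\infty\A[w(s)]\,ds>0$ because $w_0$ is not radial.

Fix $\lambda>1$. The function $\mathsf S_\lambda w_0$ lies below a Barenblatt profile. Hence, for large $C$, the datum
\[
v_{0,C}:=\max\{\theta\,\mathsf S_\lambda w_0,\B_C\}
\]
is admissible if $\theta\in(0,1]$ is adjusted so that its mass is $M_\star$. As $C\to\infty$, we have $\theta\to1$ and $v_{0,C}\to\mathsf S_\lambda w_0$ in $\mathrm L^1(d\nu)$. Moreover $\E[v_{0,C}]\to\E[\mathsf S_\lambda w_0]$ and $\I[v_{0,C}]\le\I[\theta\,\mathsf S_\lambda w_0]+\I[\B_C]$ with $\I[\B_C]\to0$, so that $\limsup\G[v_{0,C}]\le\G[w_0]$.

By~\eqref{Contraction}, the corresponding solutions converge in $\mathrm L^1(d\nu)$ to $\mathsf S_\lambda w(\lambda^\mu s)$. The functional $\A[v]$ is a weighted Dirichlet integral of a function of $v$, and is therefore lower semicontinuous. Since $\h^a\ge1$, we deduce from~\eqref{Rem} that
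\[
\G[w_0]-\G_\star\ge\mathcal C\int_0^\infty\A\big[\mathsf S_\lambda w(\lambda^\mu s)\big]\,ds=\mathcal C\,\lambda^{2\mu-2}\int_0^\infty\A[w(s)]\,ds\,.
\]
Letting $\lambda\to\infty$ gives a contradiction and proves (ii).\qed

\end{document}
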